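\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ppt}{P_{\mathrm{pt}}}
\newcommand{\Pst}{P_{\mathrm{st}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\gap}{Gap}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of rapid convergence of tempering chains]
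{A short proof of rapid convergence of tempering chains to multimodal Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Son, which bounds the spectral gap of parallel tempering on the torus from below by the eleventh power of the target temperature. The proof lowers the exponent to~$7$, and applies to every $C^2$ potential whose global minima are nondegenerate. It uses no Lyapunov function, no information about saddles or basins of attraction, and no decomposition theorem. Local mixing is needed only in small balls on which the potential is convex, because a replica lying anywhere else can be passed to higher temperatures at bounded cost. The cost of displacing the other replicas is a telescoping product.
\end{abstract}

\maketitle

\section{Introduction}

Son~\cite{Son26a} proved that parallel tempering for a double-well Gibbs measure has a spectral gap bounded below by a dimension-independent power of the target temperature. We reprove this theorem, with a better power and fewer hypotheses, by an elementary argument. Section~\ref{s:informal} describes the result and the two observations behind it, and Section~\ref{s:background} relates them to earlier work.

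\subsection{Informal statement of main result}\label{s:informal}

For a potential $U$ on $\T^d=\R^d/\mathbb Z^d$, the Gibbs density at temperature $\epsilon>0$ is
\[
  \pi_\epsilon=\frac{e^{-U/\epsilon}}{Z_\epsilon}\,,\qquad Z_\epsilon=\int_{\T^d}e^{-U/\epsilon}\,dx\,.
\]
We use the same symbol for a density and for its measure. Given temperatures $\epsilon_0>\dots>\epsilon_N$, the parallel tempering chain $\Ppt$~\cite{SW86,Gey91} keeps one replica at each temperature. It alternates Metropolis steps, of size $h_k$ at level $k$, with exchanges of neighboring replicas. The simulated tempering chain $\Pst$~\cite{MP92} keeps a single replica, whose level is random. Both are defined in Section~\ref{ss:main}.

For a kernel $P$ that is reversible with respect to $\pi$, we write
\[
  \cE_P(f)=\langle f,(I-P)f\rangle_{L^2(\pi)}=\frac12\iint (f(y)-f(x))^2\,P(x,dy)\,\pi(dx)\,.
\]
The spectral gap $\gap(P)$ is the infimum of $\cE_P(f)/\var_\pi(f)$ over nonconstant $f\in L^2(\pi)$. Bounded functions are dense in $L^2(\pi)$, so all test functions below are taken bounded and measurable.

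\begin{theorem}\label{t:intro}
Let $U\in C^2(\T^d)$ have minimum value $0$ and nondegenerate global minima, and fix $\bar\epsilon\in(0,1]$ and $\eta>0$. For $\underline\epsilon\in(0,\bar\epsilon)$, take $N=\lceil1/\underline\epsilon\rceil$, space the numbers $1/\epsilon_k$ equally from $1/\bar\epsilon$ to $1/\underline\epsilon$, and put $h_k=\min\{\eta\epsilon_k^2,1\}$. Then
\[
  \gap(\Ppt)\ge c\,\underline\epsilon^{7}\qquad\text{and}\qquad\gap(\Pst)\ge c\,\underline\epsilon^{6}\,,
\]
where $c>0$ does not depend on $\underline\epsilon$.
\end{theorem}

The exponents in~\cite{Son26a} are $11$ and $12$. Corollary~\ref{c:son} below recovers the main theorem of that paper in its exact form, including the dependence on all parameters.

Most of~\cite{Son26a} is spent showing that the Metropolis walk mixes quickly in an entire basin of attraction, which is delicate near the saddle and along the boundary. Our first observation is that this is not needed. Surround each global minimum by a small fixed ball on which $U$ is convex. Raising the temperature, by any amount, reduces the mass of each ball by at most a constant factor. The same holds for the density at \emph{each individual point} outside the balls. A replica outside the balls can therefore be carried to the hottest level without moving in space. Inside a ball it does have to move, but there the density is log-concave and straight paths suffice.

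Carrying one replica to the hottest level pushes up to $N$ others one level down in temperature. This can change the product density by a factor exponential in $N$. Our second observation is that, in the martingale decomposition of the variance, the displaced replicas are exactly those that have been integrated out. Only the second moment of the density ratio then matters. For equally spaced inverse temperatures this moment telescopes, and it is bounded independently of $N$.

\subsection{Motivation and background}\label{s:background}

The standard approach to tempering chains partitions the state space into regions of fast mixing. It goes back to Madras and Randall~\cite{MR02} and Madras and Zheng~\cite{MZ03}, and was made general by Woodard, Schmidler and Huber~\cite{WSH09a}. Son~\cite{Son26a} applies the theorem of~\cite{WSH09a} to the two basins of attraction. He obtains the local gaps from a Lyapunov function for a perturbed potential, related to the construction in~\cite{MS14}, together with conductance bounds from~\cite{LS93,KL96}. The masses of the basins are controlled by an estimate from~\cite{HIS}. The present proof uses none of these results.

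Recently Rudzis~\cite{Rud26} bounded the gap of parallel tempering through ratios of partition functions, by a recursion in the number of levels that also avoids the geometry of $U$. For geometrically spaced temperatures he obtains a polynomial bound. Its degree is governed by moments of $U/\epsilon$, and so grows with $d$ in our setting. Independence of the exponent from $d$ is the substance of Son's theorem, since rejection sampling already has cost of order $\underline\epsilon^{-d/2}$ (see~\cite{Son26b}).

Several of our ingredients are borrowed. Refreshing a replica by sending it to the hottest level is the strategy of~\cite{MZ03,WSH09a}. Lee and Shen~\cite{LS23} identified the displacement of the other replicas as the source of loss in that strategy, and reduced it by choosing different paths. The requirement that a set keep its mass under heating is essentially the \emph{persistence} of~\cite{WSH09b}. Comparing local averages at consecutive temperatures follows the analysis of simulated tempering in~\cite{GLR18}. The second moment in~\eqref{e:telescope} is of the kind familiar from annealed importance sampling~\cite{Nea01,Son26b}. Lemma~\ref{l:convex} is a crude form of known bounds for log-concave densities~\cite{LS93}; we prove it by the classical segment argument and a pointwise inequality in the style of~\cite{Haj96}. What we add are the two observations above, which let these simple tools prove the whole theorem.

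\subsection{Plan of the paper}

Section~\ref{s:main} contains the precise statements and two key lemmas. The first lemma concerns a single replica and is proved in Section~\ref{s:one}. The second passes to all replicas and is proved in Section~\ref{s:all}. Section~\ref{s:proof} deduces the main theorem and Son's bound.

\section{Main result and the key lemmas}\label{s:main}

\subsection{Assumptions}

We need one hypothesis on the potential and one on the parameters of the chain.

\begin{assumption}\label{a:U}
The potential $U$ belongs to $C^2(\T^d)$, has minimum value $0$, and has positive definite Hessian wherever it vanishes.
\end{assumption}

The zeros of $U$ are then isolated, hence finite in number. We call them $m_1,\dots,m_J$.

\begin{assumption}\label{a:schedule}
For some integer $N\ge1$ and some $\epsilon_0,\delta,\kappa>0$,
\[
  \frac1{\epsilon_k}=\frac1{\epsilon_0}+k\delta
  \quad\text{and}\quad
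  0<h_k\le\min\{\kappa\epsilon_k,1\}\,,\qquad 0\le k\le N\,.
\]
\end{assumption}

We abbreviate $\pi_k=\pi_{\epsilon_k}$ and $Z_k=Z_{\epsilon_k}$, and set
\[
  \mu=\pi_0\otimes\dots\otimes\pi_N\,,\quad
  h_*=\min_k h_k\,,\quad
  M=e^{\delta\norm U_\infty}\,,\quad
  H=e^{\norm U_\infty/\epsilon_0}\,.
\]

\subsection{Main result}\label{ss:main}

For $h\in(0,1]$, let $r_h(x,\cdot)$ be the uniform density on the ball $B(x,h)\subset\T^d$. We only use that $r_h$ is symmetric, that $r_h(x,\cdot)$ is supported in this ball, and that
\begin{equation}\label{e:proposal}
  r_h(x,y)\ge\frac1{\omega_dh^d}\qquad\text{for }y\in B(x,h)\,,
\end{equation}
where $\omega_d$ is the volume of the unit ball of $\R^d$. Thus $r_h(x,\cdot)$ may equally be the density of $x+h\zeta$ with $\zeta$ uniform in that unit ball. The two choices agree when $h\le1/2$.

\begin{definition}[Tempering chains]\label{d:chains}
The Metropolis walk $P_k$ proposes $y\sim r_{h_k}(x,\cdot)$ and accepts with probability $\min\{1,\pi_k(y)/\pi_k(x)\}$. Its lazy version is $T_k=\frac12(I+P_k)$.

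On $(\T^d)^{N+1}$, let $s_j$ exchange the coordinates $x_j$ and $x_{j+1}$. Each of the kernels $R$ and $S$ stays put with probability $1/2$. Otherwise, $R$ picks $k\in\{0,\dots,N\}$ uniformly and updates $x_k$ by $T_k$, while $S$ picks $j\in\{0,\dots,N-1\}$ uniformly and moves to $s_jx$ with probability $\min\{1,\mu(s_jx)/\mu(x)\}$. The \emph{parallel tempering chain} is $\Ppt=SRS$.

On $\T^d\times\{0,\dots,N\}$, let $\mu'(z,k)\propto e^{-U(z)/\epsilon_k}$. The kernel $R'$ updates $z$ by $T_k$. The kernel $S'$ stays put with probability $1/2$, and otherwise redraws $k$ from $\mu'(\,\cdot\mid z)$. The \emph{simulated tempering chain} is $\Pst=S'R'S'$.
\end{definition}

These are the chains of~\cite{Son26a}. The kernels $R,S$ are lazy and $\mu$-reversible, so $0\le R,S\le I$ as operators on $L^2(\mu)$. The same holds for $R',S'$ on $L^2(\mu')$.

\begin{theorem}\label{t:main}
Under Assumptions~\ref{a:U} and~\ref{a:schedule}, there is a constant $c>0$, depending only on $d$, $U$ and $\kappa$, such that
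\begin{equation}\label{e:main}
  \gap(\Ppt)\ge\frac{c\,h_*^2}{M^3HN^3}
  \qquad\text{and}\qquad
  \gap(\Pst)\ge\frac{c\,h_*^2}{M^2HN^2}\,.
\end{equation}
\end{theorem}

The hypotheses of~\cite[Section~2.1]{Son26a} are as follows. The potential is a $C^6$ Morse function with exactly two local minima, and $0=U(m_1)\le U(m_2)$. The barrier between them is attained at a unique saddle of index one. Finally, their basins of attraction satisfy $\pi_\epsilon(\Omega_i)\ge C_m^{-2}$ for $\epsilon\in[\underline\theta,\bar\theta]$. Such a potential satisfies Assumption~\ref{a:U}, and the main theorem of~\cite{Son26a} is contained in the next statement.

\begin{corollary}[Son's theorem]\label{c:son}
Let $U$ satisfy the hypotheses just listed, and let $\eta>0$. There are $c_1,c_2,C_{\mathrm{BV}},c_d>0$ with the following property. Let $\bar\nu\in(0,1/\bar\theta)$, and let $\underline\epsilon,\bar\epsilon$ be temperatures with $\underline\theta\le\underline\epsilon<\bar\epsilon\le\bar\theta$. Take $N=\lceil1/(\bar\nu\underline\epsilon)\rceil$, $\epsilon_0=\bar\epsilon$ and $\epsilon_N=\underline\epsilon$, with the $1/\epsilon_k$ equally spaced, and put $h_k=\min\{\eta\epsilon_k^2,1\}$. Then
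\begin{equation}\label{e:son}
  \gap(\Ppt)\ge D\min\{c_2,c_1\underline\epsilon^7\}\,\underline\epsilon^4\,,
\end{equation}
where
\[
  D=c_d\,\bar\nu^4\exp\Bigl(-C_{\mathrm{BV}}C_m^2-2\Bigl(\bar\nu+\frac1{\epsilon_0}\Bigr)\norm U_\infty\Bigr)h_0^2\,.
\]
\end{corollary}

\subsection{Key lemmas}

Assumptions~\ref{a:U} and~\ref{a:schedule} are in force from now on. All acceptance probabilities turn out to be bounded below, so we work with proposed moves until Section~\ref{s:proof}. For $g\colon\T^d\to\R$, write $\norm g_j=\norm g_{L^2(\pi_j)}$ and
\[
  \Gamma_hg(x)=\int(g(y)-g(x))^2\,r_h(x,y)\,dy\,,\qquad
  \cD_j(g)=\int\Gamma_{h_j}g\,d\pi_j\,.
\]

\begin{lemma}[One replica]\label{l:one}
There is a constant $C_U$, depending only on $d$ and $U$, such that the following holds with $A=C_UMHNh_*^{-2}$. For all $0\le k\le N$ and $g_0,\dots,g_k\colon\T^d\to\R$,
\begin{equation}\label{e:one}
  \Bigl\lVert g_k-\int g_0\,d\pi_0\Bigr\rVert_k^2
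  \le A\Bigl(\sum_{j=0}^k\cD_j(g_j)+\sum_{j=0}^{k-1}\norm{g_{j+1}-g_j}_j^2\Bigr)\,.
\end{equation}
In particular, the right side bounds $\var_{\pi_k}(g_k)$.
\end{lemma}

For $f\colon(\T^d)^{N+1}\to\R$, let $\Gamma^{(j)}f$ denote $\Gamma_{h_j}$ applied in the variable $x_j$, and put
\[
  \cR_j(f)=\int\Gamma^{(j)}f\,d\mu\,,\qquad
  \cS_j(f)=\int(f\circ s_j-f)^2\,d\mu\,.
\]

\begin{lemma}[All replicas]\label{l:all}
With $A$ as in Lemma~\ref{l:one}, every $f\colon(\T^d)^{N+1}\to\R$ satisfies
\begin{equation}\label{e:all}
  \var_\mu(f)\le(N+1)MA\Bigl(\sum_{j=0}^N\cR_j(f)+\sum_{j=0}^{N-1}\cS_j(f)\Bigr)\,.
\end{equation}
\end{lemma}

\section{Heating a single replica (Proof of Lemma~\ref{l:one})}\label{s:one}

Fix $r_0\in(0,1/2)$ so small that the closed balls $B_i$ of radius $r_0$ about the points $m_i$ are disjoint and $U$ is convex on each of them. We state two auxiliary lemmas, deduce Lemma~\ref{l:one}, and then prove them.

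\begin{lemma}\label{l:heat}
There is $K\ge1$, depending only on $d$ and $U$, such that
\[
  \norm v_k^2\le K\norm v_j^2
\]
whenever $j\le k$ and $v\colon\T^d\to\R$ is constant on each ball $B_i$.
\end{lemma}

In the next lemma, functions on $\T^d$ are regarded as periodic functions on $\R^d$.

\begin{lemma}\label{l:convex}
Let $B\subset\R^d$ be compact and convex, with diameter at most $\sqrt d$. Let $p$ be a probability density that is positive, continuous and log-concave on $B$, and zero elsewhere. Then for all $h\in(0,1]$ and $g\colon\T^d\to\R$,
\[
  \var_p(g)\le\frac{C_d}{h^2}\int\Gamma_hg\,dp\,,\qquad\text{where } C_d=8^{d+1}d\,.
\]
\end{lemma}

The proposals counted by $\Gamma_hg$ are allowed to leave $B$. This is why no boundary estimate will be needed.

\subsection{Proof of Lemma~\ref{l:one}}

Subtracting one constant from all the $g_j$, we may assume $\int g_0\,d\pi_0=0$. Apply Lemma~\ref{l:convex} to the uniform density on $[0,1]^d$. Since $\max\pi_0=H\min\pi_0$, we get
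\begin{equation}\label{e:hot}
  \norm{g_0}_0^2=\var_{\pi_0}(g_0)\le(\max\pi_0)\var_{\mathrm{Leb}}(g_0)\le C_dHh_*^{-2}\,\cD_0(g_0)\,.
\end{equation}

Let $v_j$ be obtained from $g_j$ by replacing it, on each ball $B_i$, by its $\pi_j$-average over that ball. Outside the balls $v_j=g_j$. Put $e_j=\norm{g_j-v_j}_j$. The conditional densities $\pi_j(\,\cdot\mid B_i)$ are log-concave, so Lemma~\ref{l:convex} also gives
\begin{equation}\label{e:local}
  e_j^2=\sum_{i}\pi_j(B_i)\var_{\pi_j(\cdot\mid B_i)}(g_j)\le C_dh_*^{-2}\,\cD_j(g_j)\,.
\end{equation}

Now write $g_k=(g_k-v_k)+v_0+\sum_{j<k}(v_{j+1}-v_j)$. Every term but the first is constant on each ball. By Lemma~\ref{l:heat},
\[
  \norm{g_k}_k\le e_k+\sqrt K\Bigl(\norm{v_0}_0+\sum_{j<k}\norm{v_{j+1}-v_j}_j\Bigr)\,.
\]
Jensen's inequality gives $\norm{v_0}_0\le\norm{g_0}_0$. Also $\pi_j/\pi_{j+1}=e^{\delta U}Z_{j+1}/Z_j\le M$, so
\[
  \norm{v_{j+1}-v_j}_j\le\sqrt M\,e_{j+1}+\norm{g_{j+1}-g_j}_j+e_j\,.
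\]
Therefore
\[
  \norm{g_k}_k\le\sqrt{KM}\Bigl(\norm{g_0}_0+\sum_{j\le k}2e_j+\sum_{j<k}\norm{g_{j+1}-g_j}_j\Bigr)\,.
\]
The bracket has $2k+2\le4N$ terms. Square, use the Cauchy--Schwarz inequality, and insert~\eqref{e:hot} and~\eqref{e:local}. This gives~\eqref{e:one} with $C_U=20C_dK$.\qed

\subsection{Proofs of Lemmas~\ref{l:heat} and~\ref{l:convex}}

\begin{proof}[Proof of Lemma~\ref{l:heat}]
It suffices to show that $\pi_k(B_i)\le K\pi_j(B_i)$ for each $i$, and that $\pi_k\le K\pi_j$ pointwise outside the balls. By Taylor's theorem and compactness, there are $\lambda,\Lambda>0$ with
\[
  \lambda\min_i\dist(x,m_i)^2\le U(x)\le\Lambda\min_i\dist(x,m_i)^2\,,\qquad x\in\T^d\,.
\]

\emph{Step 1: The balls.} For $\epsilon\le1$, rescaling by $\sqrt\epsilon$ gives
\[
  \int_{B_i}e^{-U/\epsilon}\,dx\ge\epsilon^{d/2}\int_{|y|\le r_0}e^{-\Lambda|y|^2}dy\,,\qquad
  Z_\epsilon\le J\epsilon^{d/2}\int_{\R^d}e^{-\lambda|y|^2}dy\,.
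\]
For $\epsilon\ge1$ we have $\pi_\epsilon\ge e^{-\norm U_\infty}$. Hence $b=\inf_{i,\epsilon}\pi_\epsilon(B_i)$ is positive, and $\pi_k(B_i)\le1\le\pi_j(B_i)/b$.

\emph{Step 2: Points outside the balls.} At such a point $x$ we have $U(x)\ge u$, where $u=\lambda r_0^2$. The set $E=\{U<u\}$ has volume $|E|>0$. The density $\pi_j$ is larger on $E$ than on its complement, so $\pi_j(E)\ge|E|$. With $\sigma=(k-j)\delta\ge0$, it follows that
\[
  \frac{\pi_j(x)}{\pi_k(x)}=e^{\sigma U(x)}\frac{Z_k}{Z_j}=\int e^{\sigma(U(x)-U(y))}\,\pi_j(dy)\ge\pi_j(E)\ge|E|\,.
\]
We may thus take $K=\max\{1/b,1/|E|\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:convex}]
\emph{Step 1: Nearby points.} Suppose $|z-z'|\le h$. The open ball of radius $h/2$ about $(z+z')/2$ embeds in $\T^d$ and lies in $B(z,h)\cap B(z',h)$. Average the inequality
\[
  (g(z)-g(z'))^2\le2(g(y)-g(z))^2+2(g(y)-g(z'))^2
\]
over $y$ in this ball. By~\eqref{e:proposal}, we obtain
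\begin{equation}\label{e:pointwise}
  (g(z)-g(z'))^2\le2^{d+1}\bigl(\Gamma_hg(z)+\Gamma_hg(z')\bigr)\,.
\end{equation}

\emph{Step 2: A random segment.} Let $X_0,X_1$ be independent with law $p$, and let $X_t=(1-t)X_0+tX_1$ for $t\in[0,1]$. We claim that
\begin{equation}\label{e:segment}
  \E\,\phi(X_t)\le4^d\int\phi\,dp\qquad\text{for all }\phi\ge0\,.
\end{equation}
By symmetry we may assume $t\le1/2$. Let $x_*$ maximize $p$. For $x,y\in B$, set $z=(1-t)x+ty$ and $z'=tx_*+(1-t)y$. Log-concavity gives
\[
  p(z)\,p(z')\ge p(x)^{1-t}p(y)^t\,p(x_*)^tp(y)^{1-t}\ge p(x)\,p(y)\,.
\]
The affine map $(x,y)\mapsto(z,z')$ has Jacobian $(1-t)^{2d}\ge4^{-d}$. Multiplying by $\phi(z)$ and integrating over $x,y\in B$ proves~\eqref{e:segment}.

\emph{Step 3: Summing along the segment.} Let $n=\lceil\sqrt d/h\rceil\le2\sqrt d/h$. Consecutive points $X_{i/n}$ are at distance at most $h$. By Cauchy--Schwarz, \eqref{e:pointwise} and~\eqref{e:segment},
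\begin{align*}
  \var_p(g)=\frac12\E\bigl(g(X_1)-g(X_0)\bigr)^2
  &\le\frac n2\sum_{i=1}^n\E\bigl(g(X_{i/n})-g(X_{(i-1)/n})\bigr)^2\\
  &\le2\cdot8^dn^2\int\Gamma_hg\,dp\le\frac{C_d}{h^2}\int\Gamma_hg\,dp\,.\qedhere
\end{align*}
\end{proof}

\section{Averaging over the hotter replicas (Proof of Lemma~\ref{l:all})}\label{s:all}

Let $f_k(x_k,\dots,x_N)$ be the integral of $f$ over $x_0,\dots,x_{k-1}$ against $\pi_0\otimes\dots\otimes\pi_{k-1}$. Thus $f_0=f$ and $f_{N+1}=\int f\,d\mu$. The differences $f_k-f_{k+1}$ are orthogonal in $L^2(\mu)$, so
\begin{equation}\label{e:martingale}
  \var_\mu(f)=\sum_{k=0}^N\int\var_{\pi_k}\bigl(f_k(\cdot,w)\bigr)\,\mu_{>k}(dw)\,,
\end{equation}
where $w=(x_{k+1},\dots,x_N)$ and $\mu_{>k}=\pi_{k+1}\otimes\dots\otimes\pi_N$. We bound each term by Lemma~\ref{l:one}.

\emph{Step 1: Inserting a replica at level $j$.} Fix $k$ and $w$. For $0\le j\le k$, $z\in\T^d$ and $y=(y_0,\dots,y_{k-1})\in(\T^d)^k$, define
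\begin{gather*}
  \iota_j(z,y)=(y_0,\dots,y_{j-1},z,y_j,\dots,y_{k-1},w)\,,\\
  \rho_j(y)=\prod_{i=0}^{j-1}\pi_i(y_i)\prod_{i=j}^{k-1}\pi_{i+1}(y_i)\,.
\end{gather*}
Then $\iota_{j+1}=s_j\circ\iota_j$ for $j<k$, and
\begin{equation}\label{e:law}
  \iota_j(z,y)\sim\mu\qquad\text{if}\qquad(z,y,w)\sim\pi_j\otimes\rho_j\otimes\mu_{>k}\,.
\end{equation}
We average over $y$ with the same density $\rho_k$ for every $j$, and set
\[
  g_j(z)=\int f(\iota_j(z,y))\,\rho_k(y)\,dy\,.
\]
In particular $g_k=f_k(\cdot,w)$.

\emph{Step 2: The cost of replacing $\rho_k$ by $\rho_j$.} Extend the notation $Z_i$ to $i=-1$ by $Z_{-1}=\int e^{-(1/\epsilon_0-\delta)U}dx$. Then $1\le Z_{i-1}/Z_i\le M$ for $0\le i\le N$. Because the inverse temperatures are equally spaced,
\begin{equation}\label{e:telescope}
  \int\frac{\rho_k^2}{\rho_j}\,dy
  =\prod_{i=j}^{k-1}\int\frac{\pi_i^2}{\pi_{i+1}}\,dx
  =\prod_{i=j}^{k-1}\frac{Z_{i-1}Z_{i+1}}{Z_i^2}
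  =\frac{Z_{j-1}}{Z_j}\cdot\frac{Z_k}{Z_{k-1}}\le M\,.
\end{equation}
By Cauchy--Schwarz, $(\int\phi\,d\rho_k)^2\le M\int\phi^2\,d\rho_j$ for every $\phi$. In particular,
\begin{align*}
  (g_j(z')-g_j(z))^2&\le M\int\bigl(f(\iota_j(z',y))-f(\iota_j(z,y))\bigr)^2\rho_j(y)\,dy\,,\\
  (g_{j+1}(z)-g_j(z))^2&\le M\int(f\circ s_j-f)^2(\iota_j(z,y))\,\rho_j(y)\,dy\,,
\end{align*}
for $j\le k$ and $j<k$ respectively.

\emph{Step 3: Conclusion.} Integrate these two bounds over $z\sim\pi_j$, $z'\sim r_{h_j}(z,\cdot)$ and $w\sim\mu_{>k}$. By~\eqref{e:law},
\[
  \int\cD_j(g_j)\,d\mu_{>k}\le M\cR_j(f)\,,\qquad
  \int\norm{g_{j+1}-g_j}_j^2\,d\mu_{>k}\le M\cS_j(f)\,.
\]
Lemma~\ref{l:one}, applied for each $w$, now bounds the $k$-th term of~\eqref{e:martingale} by
\[
  MA\Bigl(\sum_{j\le k}\cR_j(f)+\sum_{j<k}\cS_j(f)\Bigr)\,.
\]
Summing over $k$ gives~\eqref{e:all}.\qed

\section{Comparison of Dirichlet forms (Proof of Theorem~\ref{t:main})}\label{s:proof}

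It remains to account for rejections and for the product form of $SRS$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $0\le R,S\le I$, we have
\begin{gather*}
  \cE_{SRS}(f)=\langle f,(I-S^2)f\rangle+\cE_R(Sf)\ge\cE_S(f)+\cE_R(Sf)\,,\\
  \cE_R(f)\le2\cE_R(Sf)+2\norm{f-Sf}_{L^2(\mu)}^2\le2\cE_R(Sf)+2\cE_S(f)\,.
\end{gather*}
Together these give
\begin{equation}\label{e:SRS}
  \cE_R(f)+\cE_S(f)\le3\,\cE_{SRS}(f)\,.
\end{equation}

Since $h_j\le\kappa\epsilon_j$, every Metropolis proposal is accepted with probability at least $a=e^{-\kappa\norm{\nabla U}_\infty}$. Since $\mu(s_jx)/\mu(x)=e^{\delta(U(x_{j+1})-U(x_j))}$, every swap is accepted with probability at least $1/M$. Hence
\[
  \cE_R(f)\ge\frac a{8(N+1)}\sum_{j=0}^N\cR_j(f)\,,\qquad
  \cE_S(f)\ge\frac1{4NM}\sum_{j=0}^{N-1}\cS_j(f)\,.
\]
Inserting these bounds and~\eqref{e:SRS} into Lemma~\ref{l:all} yields
\[
  \var_\mu(f)\le24\,a^{-1}(N+1)^2M^2A\;\cE_{\Ppt}(f)\,.
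\]
This is the bound for $\Ppt$ in~\eqref{e:main}, with $c=a/(96C_U)$.

For simulated tempering, Lemma~\ref{l:one} is enough. Write $\mu'(z,k)=q_k\pi_k(z)$, where the weights $q_k\propto Z_k$ decrease in $k$. Given $g$, put $g_k=g(\cdot,k)$. Multiply~\eqref{e:one} by $q_k$, use $q_k\le q_j$ for $j\le k$, and sum over $k$. We get
\[
  \var_{\mu'}(g)\le(N+1)A\Bigl(\sum_{j=0}^Nq_j\cD_j(g_j)+\sum_{j=0}^{N-1}q_j\norm{g_{j+1}-g_j}_j^2\Bigr)\,.
\]
The first sum is at most $4a^{-1}\cE_{R'}(g)$. If $\bar g(z)$ is the conditional mean of $g$ given $z$, then $\cE_{S'}(g)=\frac12\sum_jq_j\norm{g_j-\bar g}_j^2$. Since $q_j\pi_j\le Mq_{j+1}\pi_{j+1}$, the second sum is at most $8M\cE_{S'}(g)$. Inequality~\eqref{e:SRS} holds equally for $R'$ and $S'$, so
\[
  \var_{\mu'}(g)\le24\,a^{-1}(N+1)MA\;\cE_{\Pst}(g)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intro} and Corollary~\ref{c:son}]
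In both statements Assumption~\ref{a:schedule} holds with $\kappa=\sqrt\eta$, because $\min\{\eta\epsilon^2,1\}\le\sqrt\eta\,\epsilon$. Moreover,
\[
  h_*^2=\min\{1,\eta^2\underline\epsilon^4\}\ge\min\{1,\eta^2\}\min\{1,\underline\epsilon^4\}\,.
\]
In Theorem~\ref{t:intro} we have $\underline\epsilon<1$, $\delta\le1$ and $N\le2/\underline\epsilon$, so it follows from~\eqref{e:main}.

In Corollary~\ref{c:son} we have $\delta\le1/(N\underline\epsilon)\le\bar\nu<1/\epsilon_0$, and hence $3\delta+1/\epsilon_0\le2(\bar\nu+1/\epsilon_0)$. Also $\bar\nu\underline\epsilon<1$, so $N\le2/(\bar\nu\underline\epsilon)$. With $c_1=c_2=\frac c8\min\{1,\eta^2\}$, the bound~\eqref{e:main} gives
\[
  \gap(\Ppt)\ge e^{-2(\bar\nu+1/\epsilon_0)\norm U_\infty}\min\{c_2,c_1\underline\epsilon^4\}\,(\bar\nu\underline\epsilon)^3\,.
\]
Finally, $\min\{1,\underline\epsilon^4\}\ge\min\{1,\underline\epsilon^7\}$, and each of $\bar\nu\underline\epsilon$, $h_0^2$ and $e^{-C_{\mathrm{BV}}C_m^2}$ is at most~$1$. This proves~\eqref{e:son} with $c_d=1$ and any $C_{\mathrm{BV}}>0$.
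\end{proof}

\begin{remark}[Wells of nearly equal depth]
The mass condition $\pi_\epsilon(\Omega_i)\ge C_m^{-2}$ was not used above. It can be used to keep the constants from degenerating when a double well has $U(m_2)$ positive but small. In that case take disjoint balls $B_1,B_2$ of radius $r_0$ about \emph{both} local minima, with $\nabla^2U\ge2\lambda I$ on each, and let $u=\lambda r_0^2$. Only Lemma~\ref{l:heat} needs to be checked again.

We have $B_i\subset\Omega_i$, and $U\ge U(m_i)+u$ on $\partial B_i$. As there is no third local minimum, $U\ge u$ outside the balls, and Step~2 of that proof is unchanged. Every gradient trajectory from $\Omega_i\setminus B_i$ crosses $\partial B_i$, so the sublevel set $E_i=\{x\in\Omega_i:U(x)<U(m_i)+u\}$ lies in $B_i$. Step~1 can therefore be replaced by
\[
  \pi_\epsilon(B_i)\ge\pi_\epsilon(E_i)\ge|E_i|\,\pi_\epsilon(\Omega_i)\ge|E_i|\,C_m^{-2}\,,\qquad\epsilon\in[\underline\theta,\bar\theta]\,.
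\]
Each of $E$, $E_1$ and $E_2$ contains a ball of radius $u/\norm{\nabla U}_\infty$. For temperatures in $[\underline\theta,\bar\theta]$, Theorem~\ref{t:main} thus holds with $c=c'C_m^{-2}$, where $c'$ depends only on $d$, $\kappa$, $u$ and $\norm{\nabla U}_\infty$.
\end{remark}

\end{document}
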